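\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Stability for the fractional conductivity problem]{An elementary proof of stability for the inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the logarithmic stability theorem of Covi, Railo, Tyni and Zimmermann for the inverse fractional conductivity problem. There are two steps: 1.~testing the Dirichlet-to-Neumann maps on a small bump controls an exterior potential of $\gamma_1^{1/2}-\gamma_2^{1/2}$; 2.~integration over hyperplanes and the three circles theorem turn this into a bound for the Fourier transform. The Liouville reduction, Runge approximation and Carleman estimates are not used. The argument gives an $L^\infty$ estimate with an explicit exponent, for H\"older continuous conductivities and any bounded open set. With a Kelvin transform it also covers partial data.
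\end{abstract}

\maketitle

\section{Introduction}

A stability estimate says how far apart two coefficients can be when they produce almost the same measurements. The standard example is Calder\'on's problem \cite{C80} of finding $\gamma$ from the boundary voltages and currents of the solutions to $\Div(\gamma\nabla u)=0$. For regular conductivities in dimensions $n\geq3$, uniqueness is due to Sylvester and Uhlmann \cite{SU87}. Alessandrini \cite{Ale88} obtained a logarithmic modulus of continuity under a priori bounds, and Mandache \cite{Man01} showed that the logarithm cannot be avoided.

This article concerns the nonlocal version of the problem, introduced by Covi \cite{Cov20} after the work of Ghosh, Salo and Uhlmann \cite{GSU20} on the fractional Schr\"odinger equation. Let $0<s<1$, let $\Omega\subset\R^n$ be bounded and open, and put $\Omega_e:=\R^n\setminus\overline\Omega$. A conductivity is a function $\gamma\in L^\infty(\R^n)$ with a positive lower bound. It defines the form
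\[
 B_\gamma(u,v):=\frac{C_{n,s}}2\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)\,
 \frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dxdy,
\]
where $C_{n,s}$ is the normalizing constant of $(-\Delta)^s$. The solution $u_f$ of the fractional conductivity equation with exterior value $f\in H^s(\R^n)$ is determined by
\begin{equation}\label{eq: weak}
 u_f-f\in\widetilde H^s(\Omega),\qquad B_\gamma(u_f,w)=0\quad\text{for all }w\in\widetilde H^s(\Omega).
\end{equation}
One wants to recover $\gamma$ from the Dirichlet-to-Neumann (DN) map, given by $\ip{\Lambda_\gamma f}{g}:=B_\gamma(u_f,g)$. For smooth $\Omega$ it maps $H^s(\Omega_e)$ to its dual, and $\norm{\cdot}_*$ denotes the corresponding operator norm. The closest earlier results are the following.

\begin{itemize}
\item \emph{Exterior determination.} Covi, Railo and Zimmermann \cite{CRZ26} recovered $\gamma$ in $\Omega_e$ with Lipschitz stability, by concentrating the exterior values at a point in the spirit of Kohn and Vogelius \cite{KV84}. See also \cite{RZ24}.
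\item \emph{Uniqueness.} The proofs in \cite{Cov20,RZ23,CRZ26,RZ24} pass to a fractional Schr\"odinger equation by the Liouville reduction. Uhlmann and Zimmermann \cite{UZ26} work directly with $B_\gamma$ and prove uniqueness for $L^\infty$ conductivities. Their argument applies unique continuation for $(-\Delta)^s$ twice and is not quantitative.
\item \emph{Stability.} Logarithmic stability with full data was proved by Covi, Railo, Tyni and Zimmermann \cite{CRTZ24}. For partial data, Covi, Kujanp\"a\"a and Railo \cite{CKR25} obtained a logarithmic estimate if $\gamma_1=\gamma_2$ in $\Omega_e$, and a log-log estimate if $\gamma_1-\gamma_2$ has compact support away from the measurement set. Error bounds for a numerical scheme based on the Liouville reduction are given in \cite{DRR26}.
\end{itemize}

Our purpose is to reprove the main theorem of \cite{CRTZ24}, which we recall.

\begin{theorem}[{\cite[Theorem~1.5]{CRTZ24}}]\label{thm: CRTZ}
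Let $\Omega\subset\R^n$ be a smooth bounded domain, $0<s<\min(1,n/2)$ and $\epsilon>0$. Consider conductivities $\gamma_1,\gamma_2$, write $m_j:=\gamma_j^{1/2}-1$, and assume for $j=1,2$ that
\begin{enumerate}[(i)]
\item $\gamma_0\leq\gamma_j\leq\gamma_0^{-1}$, where $0<\gamma_0<1$,
\item $\norm{m_j}_{H^{4s+2\epsilon,\frac n{2s}}(\R^n)}\leq C_1$,
\item $m_1-m_2\in H^s(\R^n)$ and $\norm{(-\Delta)^sm_j}_{L^1(\Omega_e)}\leq C_2$.
\end{enumerate}
Let $\max(1/2,2s/n)<\theta_0<1$ and $0<\delta<(1-\theta_0)/2$. Whenever $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*\leq3^{-1/\delta}$, one has
\[
 \norm{\gamma_1^{1/2}-\gamma_2^{1/2}}_{L^q(\Omega)}\leq\omega(\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*),\qquad 1\leq q\leq\frac{2n}{n-2s}.
\]
Here $\omega$ is a modulus of continuity with $\omega(t)\leq C|\log t|^{-\sigma}$ for $0<t<1$, and $C,\sigma>0$ depend only on $s,\epsilon,n,\Omega,C_1,C_2,\theta_0,\gamma_0$.
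\end{theorem}

The proof in \cite{CRTZ24}, its shorter variant in \cite[Section~5]{CRTZ24} and the proofs in \cite{CKR25} all reduce the problem to the stability theorem of R\"uland and Salo \cite{RS20} for the fractional Schr\"odinger equation. That theorem rests on Carleman estimates for the Caffarelli--Silvestre extension, quantitative Runge approximation and Vishik--Eskin regularity. The passage to the Schr\"odinger equation and back needs in addition product, composition and interpolation estimates in fractional Sobolev spaces. The proof below uses none of these.

\subsection{Main results}

For an open set $W\subset\Omega_e$ we write
\[
 \norm{\Lambda}_W:=\sup\{\,|\ip{\Lambda f}{f}|\,;\,f\in C_c^\infty(W),\ \norm{f}_{H^s(\R^n)}\leq1\,\}.
\]
Restriction to $\Omega_e$ does not increase the $H^s$ norm, so $\norm{\Lambda}_W\leq\norm{\Lambda}_*$. The next theorem therefore contains Theorem~\ref{thm: CRTZ}, by the Sobolev embedding.

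\begin{theorem}\label{thm: main}
Let $n\geq1$, $0<s<1$, $0<\alpha\leq1$, and let $\Omega\subset\R^n$ be bounded and open. Assume that there are $\gamma_0,M>0$ such that
\begin{equation}\label{eq: a priori}
 \gamma_0\leq\gamma_j(x)\leq\gamma_0^{-1},\qquad |\gamma_j^{1/2}(x)-\gamma_j^{1/2}(y)|\leq M|x-y|^\alpha
\end{equation}
for $x,y\in\R^n$ and $j=1,2$. If $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_{\Omega_e}\leq\tau$ with $0<\tau<1$, then
\[
 \norm{\gamma_1^{1/2}-\gamma_2^{1/2}}_{L^\infty(\R^n)}\leq C|\log\tau|^{-\alpha},
\]
where $C$ depends only on $n,s,\alpha,\gamma_0,M$ and $\Omega$.
\end{theorem}

\begin{remark}
We describe the idea of the proof and what it owes to earlier work. Put $m:=\gamma_1^{1/2}-\gamma_2^{1/2}$.
\begin{enumerate}[(i)]
\item Let $f$ be an $L^2$ normalized bump of radius $r$ at $x_0\in\Omega_e$. Then $\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f}{f}$ has three parts. The interaction of $\Omega_e$ with itself is $O(r^{-2s})$ and determines $m(x_0)$. The direct interaction of the bump with $\Omega$ is $O(1)$ and determines $\int_{\overline\Omega}m(y)|x_0-y|^{-n-2s}dy$. The only part that involves the solutions inside $\Omega$ is $O(r^n)$, and it can be discarded. What remains is a linear problem for $m$. This use of the second part is the source of the simplification.
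\item The use of the first part is the exterior determination of \cite{CRZ26,RZ24}, which we reprove as Lemma~\ref{lem: reduction}(i). Lemma~\ref{lem: energy} is the energy estimate \cite[Lemma~3.1]{RZ24}, with the $L^1$ norm of the data in place of the $L^2$ norm. The uniqueness proofs in \cite{CRZ26,UZ26} also end by recovering $m$ from exterior values of $m$ and $(-\Delta)^sm$. They reach that point through an earlier unique continuation argument for the solutions, which (i) makes unnecessary.
\item We solve the linear problem by moments. This idea goes back to Riesz \cite{Rie38}; see \cite[Section~4]{GSU20}. Garc\'ia-Ferrero and R\"uland \cite{GFR20} made it quantitative by analytic continuation for several operators, including fractional ones on the line. We reduce to one variable by the classical device of integrating over hyperplanes. A related estimate, based on the Carleman estimates of \cite{RS20}, is \cite[Proposition~6.1]{GRSU20}. The final splitting into low and high frequencies is as in \cite{Ale88}.
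\end{enumerate}
\end{remark}

The same lemmas give stability with partial data, a question left open in \cite{CRTZ24}. This result is not needed for Theorems~\ref{thm: CRTZ} and~\ref{thm: main}.

\begin{theorem}\label{thm: partial}
Let $n,s,\alpha,\Omega$ be as in Theorem~\ref{thm: main} and assume \eqref{eq: a priori}. Let $W\subset\Omega_e$ be open and nonempty, and let $K\subset\R^n$ be compact. If $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_W\leq\tau$ with $0<\tau<1$, then
\[
 \norm{\gamma_1^{1/2}-\gamma_2^{1/2}}_{L^\infty(K)}\leq C|\log\tau|^{-\alpha},
\]
where $C$ depends only on $n,s,\alpha,\gamma_0,M,\Omega,W$ and $K$.
\end{theorem}

\begin{remark}
This replaces the log-log modulus of \cite[Theorem~1.2]{CKR25} by a single logarithm, and the conductivities need not agree in $W$. It does not cover the disjoint source and observation sets allowed in \cite[Theorem~1.1]{CKR25}.
\end{remark}

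\subsection{Organization of the article}
Section~\ref{sec: preliminaries} fixes notation and states the textbook facts we use. Section~\ref{sec: continuation} treats the linear problem. Section~\ref{sec: stability} reduces the inverse problem to it and proves Theorems~\ref{thm: main} and~\ref{thm: CRTZ}. Theorem~\ref{thm: partial} is proved in Section~\ref{sec: partial}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Function spaces}
We write $B(x,r)$ for open balls and $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$ for the Fourier transform. The space $H^{t,p}(\R^n)$ has the norm $\norm{(1-\Delta)^{t/2}u}_{L^p}$, and $H^s:=H^{s,2}$. The space $H^s(\Omega_e)$ consists of restrictions and carries the quotient norm, while $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Exterior values and solutions are real valued. Set
\[
 d\mu:=\frac{C_{n,s}}2\,\frac{dxdy}{|x-y|^{n+2s}},\qquad [u]^2:=\int_{\R^{2n}}(u(x)-u(y))^2\,d\mu .
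\]
Then $[u]=\norm{(-\Delta)^{s/2}u}_{L^2}$, so $\norm{u}_{H^s}^2$ is comparable to $\norm{u}_{L^2}^2+[u]^2$ \cite[Section~3]{DPV12}.

Any $w\in\widetilde H^s(\Omega)$ vanishes a.e.\ outside $\Omega$. Keeping in $[w]^2$ only the pairs with $x\in\Omega$ and $y$ in a fixed ball disjoint from $\Omega$, we get
\begin{equation}\label{eq: Poincare}
 \norm{w}_{L^1}\leq|\Omega|^{1/2}\norm{w}_{L^2}\leq C(n,s,\Omega)\,[w].
\end{equation}
In particular, \eqref{eq: weak} has a unique solution by the Lax--Milgram theorem.

\subsection{Two classical inequalities}
\emph{Sobolev embedding} \cite[Section~2.7.1]{Tri83}: if $1<p<\infty$ and $0<\alpha<\min(1,t-n/p)$, then every $u\in H^{t,p}(\R^n)$ has a representative with
\[
 |u(x)-u(y)|\leq C(n,t,p,\alpha)\norm{u}_{H^{t,p}}|x-y|^\alpha.
\]
\emph{Hadamard's three circles theorem}: if $\lambda>1$ and $G$ is holomorphic near the annulus $1\leq|\zeta|\leq\lambda^2$, then
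\[
 \max_{|\zeta|=\lambda}|G|^2\leq\max_{|\zeta|=1}|G|\cdot\max_{|\zeta|=\lambda^2}|G|.
\]

\section{A continuation lemma for exterior potentials}\label{sec: continuation}

For $h$ in $L^1(\R^n)$ or $L^\infty(\R^n)$ and $x\notin\supp h$, define
\[
 Th(x):=\int_{\R^n}\frac{h(y)}{|x-y|^{n+2s}}\,dy .
\]

\begin{lemma}\label{lem: continuation}
Let $A,R>0$ and $0<\eta\leq1$. Assume that $h(y)=0$ for $|y|>R$, that $\norm{h}_{L^1}\leq A$, and that $|Th(x)|\leq A\eta$ for $|x|\geq6R$. Then
\[
 |\hat h(\xi)|\leq CA\,\eta^{\frac1{2n}}e^{30R|\xi|}\qquad\text{for all }\xi\in\R^n,
\]
where $C$ depends only on $n$, $s$ and $R$.
\end{lemma}

\begin{proof}
We may take $A=1$. Fix a unit vector $\nu$, put $L:=30R$, and let
\[
 g(z):=\int_{\R^n}h(y)\Big(1-\frac{z\,y\cdot\nu}{L}\Big)^{-1-2s}dy ,
\]
with the principal branch of the power. This function is holomorphic for $|z|<30$, and $|g(z)|\leq30^{1+2s}$ for $|z|\leq29$.

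\emph{Step 1: $g$ is small on $[1,5]$.} For $t>y\cdot\nu$, scaling shows that the integral of $|x-y|^{-n-2s}$ over the hyperplane $x\cdot\nu=t$ is $c\,(t-y\cdot\nu)^{-1-2s}$, with $c=c(n,s)>0$. By Fubini's theorem,
\begin{equation}\label{eq: hyperplane}
 \int_{x\cdot\nu=t}Th(x)\,dS(x)=c\,t^{-1-2s}g(L/t),\qquad t>R.
\end{equation}
For $n=1$ the left side means $Th(t\nu)$, and $c=1$. If $|x|\geq6R$, then
\[
 |Th(x)|\leq\min\big(\eta,\,C|x|^{-n-2s}\big)\leq C\eta^{1/n}|x|^{-(n-1)(1+2s/n)}.
\]
For $n\geq2$ the rate of decay exceeds $n-1$. So in every dimension the left side of \eqref{eq: hyperplane} has modulus at most $C\eta^{1/n}$ for $t\geq 6R$. Taking $6R\leq t\leq30R$ gives $|g|\leq C\eta^{1/n}$ on $[1,5]$.

\emph{Step 2: $g$ is small on the unit disc.} The map $\zeta\mapsto3+\zeta+\zeta^{-1}$ sends the circle $|\zeta|=1$ onto $[1,5]$ and the annulus $1\leq|\zeta|\leq25$ into the disc $|z|\leq29$. The three circles theorem, applied to $g(3+\zeta+\zeta^{-1})$, gives $|g|\leq C\eta^{1/(2n)}$ on the image of $|\zeta|=5$. This image is the ellipse with centre $3$ and semiaxes $26/5$ and $24/5$, which surrounds the unit disc. By the maximum principle the same bound holds for $|z|\leq1$.

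\emph{Step 3: moments.} By the binomial series, the $k$th Taylor coefficient of $g$ at $0$ is
\[
 c_kL^{-k}\int_{\R^n}h(y)(y\cdot\nu)^k\,dy,\qquad c_k=\prod_{j=1}^k\Big(1+\frac{2s}j\Big)\geq1 .
\]
Cauchy's inequalities bound it by $C\eta^{1/(2n)}$, uniformly in $k$ and $\nu$. Hence, for $\rho\geq0$,
\[
 |\hat h(\rho\nu)|\leq\sum_{k=0}^\infty\frac{\rho^k}{k!}\Big|\int_{\R^n}h(y)(y\cdot\nu)^k\,dy\Big|\leq C\eta^{\frac1{2n}}e^{L\rho}.\qedhere
\]
\end{proof}

\section{Stability estimates}\label{sec: stability}

From now on $\gamma_1,\gamma_2$ satisfy \eqref{eq: a priori}, and
\[
 m:=\gamma_1^{1/2}-\gamma_2^{1/2},\qquad b:=\gamma_1^{1/2}+\gamma_2^{1/2}.
\]
Constants $C$ depend only on $n,s,\alpha,\gamma_0,M,\Omega$. Constants $C_d$ may also depend on a distance $d$.

\subsection{Reduction to the linear problem}

We first compare the DN map with the energy of the exterior value itself.

\begin{lemma}\label{lem: energy}
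If $\gamma\in\{\gamma_1,\gamma_2\}$, $f\in C_c^\infty(\R^n)$ and $\dist(\supp f,\Omega)\geq d>0$, then
\[
 0\leq B_\gamma(f,f)-\ip{\Lambda_\gamma f}{f}\leq C_d\norm{f}_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
Let $w:=u_f-f\in\widetilde H^s(\Omega)$. The quantity to be estimated is $-B_\gamma(f,w)$, which equals $B_\gamma(w,w)$ by \eqref{eq: weak}. The supports of $f$ and $w$ are at distance at least $d$, so
\[
 B_\gamma(w,w)=-B_\gamma(f,w)=2\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)f(x)w(y)\,d\mu\leq C_d\norm{f}_{L^1}\norm{w}_{L^1}.
\]
Since $\norm{w}_{L^1}\leq CB_\gamma(w,w)^{1/2}$ by \eqref{eq: Poincare}, the claim follows.
\end{proof}

\begin{lemma}\label{lem: reduction}
Let $W\subset\Omega_e$ be open and $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_W\leq\tau$, where $0<\tau<1$. Put $h:=m\mathbf 1_{\R^n\setminus W}$. Then
\begin{enumerate}[(i)]
\item $|m|\leq C\tau$ in $W$, that is, $|m-h|\leq C\tau$ in $\R^n$,
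\item $|Th(x_0)|\leq C_d\,\tau^{1/3}$ whenever $B(x_0,2d)\subset W$ and $0<d\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(B(0,1))$ with $\norm{\phi}_{L^2}=1$. For $B(x_0,2d)\subset W$ and $0<r\leq d\leq1$, let $f_r(x):=r^{-n/2}\phi((x-x_0)/r)$. Then
\[
 \norm{f_r}_{L^2}=1,\qquad\norm{f_r}_{L^1}^2\leq Cr^n,\qquad[f_r]^2=r^{-2s}[\phi]^2,\qquad \norm{f_r}_{H^s}^2\leq Cr^{-2s}.
\]
From the identity
\[
 \gamma_1^{1/2}(x)\gamma_1^{1/2}(y)-\gamma_2^{1/2}(x)\gamma_2^{1/2}(y)=\tfrac12\big(b(x)m(y)+m(x)b(y)\big)
\]
and the symmetry of $\mu$ we get
\[
 J(r):=B_{\gamma_1}(f_r,f_r)-B_{\gamma_2}(f_r,f_r)=\int_{\R^{2n}}b(x)m(y)(f_r(x)-f_r(y))^2\,d\mu .
\]
The assumption on the DN maps and Lemma~\ref{lem: energy} give
\begin{equation}\label{eq: key}
 |J(r)|\leq C\tau r^{-2s}+C_d\,r^n .
\end{equation}

(i) By a change of variables and dominated convergence,
\[
 r^{2s}J(r)=\int_{\R^{2n}}b(x_0+rx)m(x_0+ry)(\phi(x)-\phi(y))^2\,d\mu\longrightarrow b(x_0)m(x_0)[\phi]^2
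\]
as $r\to0$. Since $b\geq2\gamma_0^{1/2}$, \eqref{eq: key} yields $|m(x_0)|\leq C\tau$. The constant does not depend on $d$, so this holds at every $x_0\in W$.

(ii) By (i), replacing $m$ by $h$ in the integral $J(r)$ changes it by at most $C\tau[f_r]^2\leq C\tau r^{-2s}$. As $f_r(y)=0$ wherever $h(y)\neq0$, the new integral equals $\frac12C_{n,s}\int bf_r^2\,Th\,dx$. Thus \eqref{eq: key} gives
\[
 \Big|\int_{B(x_0,r)}bf_r^2\,Th\,dx\Big|\leq C\tau r^{-2s}+C_d\,r^n .
\]
The weight $bf_r^2$ is nonnegative and has integral at least $2\gamma_0^{1/2}$. In $B(x_0,d)$ we have $|\nabla Th|\leq C\int_{|z|\geq d}|z|^{-n-2s-1}dz\leq C_d$. So $Th(x_0)$ differs by at most $C_d\,r$ from the average of $Th$ with this weight, and
\[
 |Th(x_0)|\leq C_d\,(\tau r^{-2s}+r).
\]
Now take $r=d\tau^{1/3}$ and use $s<1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm: main} and~\ref{thm: CRTZ}}

Fix a Schwartz function $\psi$ with $\hat\psi(0)=1$ and $\supp\hat\psi\subset B(0,1)$. For $\rho>0$ let $\psi_\rho(x):=\rho^n\psi(\rho x)$.

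\begin{proof}[Proof of Theorem~\ref{thm: main}]
Choose $R\geq1$ with $\overline\Omega\subset B(0,R)$, and apply Lemma~\ref{lem: reduction} with $W=\Omega_e$ and $d=1$. It shows that $h=m\mathbf 1_{\overline\Omega}$ satisfies the hypotheses of Lemma~\ref{lem: continuation} with $\eta=\tau^{1/3}$ and $A=C$. By Fourier inversion,
\[
 \norm{h*\psi_\rho}_{L^\infty}\leq C\int_{|\xi|\leq\rho}|\hat h(\xi)|\,d\xi\leq C\tau^{\frac1{6n}}\rho^ne^{30R\rho}.
\]
Take $\rho:=|\log\tau|/(360nR)$. For any $\kappa,N>0$ the function $\tau^\kappa|\log\tau|^N$ is bounded on $(0,1)$, so
\begin{equation}\label{eq: low frequencies}
 \norm{h*\psi_\rho}_{L^\infty}\leq C\tau^{\frac1{12n}}|\log\tau|^n\leq C|\log\tau|^{-\alpha}.
\end{equation}
Now write
\[
 m=(m-m*\psi_\rho)+(m-h)*\psi_\rho+h*\psi_\rho .
\]
By \eqref{eq: a priori}, the first term is bounded by $2M\int|z|^\alpha|\psi_\rho(z)|\,dz=C\rho^{-\alpha}$. By Lemma~\ref{lem: reduction}(i), the second is bounded by $C\tau$. Hence all three terms are bounded by $C|\log\tau|^{-\alpha}$.
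\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: CRTZ}]
For $p=n/(2s)>1$ and $t=4s+2\epsilon$ we have $t-n/p=2s+2\epsilon>s$. By the Sobolev embedding, hypotheses (i) and (ii) imply \eqref{eq: a priori} with $\alpha=s$ and $M=C(n,s,\epsilon)C_1$. Apply Theorem~\ref{thm: main} with $\tau=\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*\leq3^{-1/\delta}<1$; if this norm is zero, let $\tau\to0$ instead. Since $\norm{m}_{L^q(\Omega)}\leq\max(1,|\Omega|)\norm{m}_{L^\infty}$ for every $q\geq1$, the theorem follows with $\sigma=s$. Hypothesis (iii) is not needed.
\end{proof}

\section{Stability with partial data}\label{sec: partial}

As in Riesz's uniqueness argument (see \cite[Section~4]{GSU20}), an inversion turns a small measurement ball into a neighbourhood of infinity. Constants may now also depend on $W$ and $K$.

\begin{proof}[Proof of Theorem~\ref{thm: partial}]
After a translation, $B(0,4d)\subset W$ for some $0<d\leq1$. Lemma~\ref{lem: reduction}(i) gives the estimate in $B(0,4d)$. Let $h:=m\mathbf 1_{\R^n\setminus B(0,3d)}$. Lemma~\ref{lem: reduction}(ii), applied to the set $B(0,3d)$, gives $|Th|\leq C\tau^{1/3}$ in $B(0,d)$.

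Write $y^*:=y/|y|^2$ and $H(y):=|y|^{2s-n}h(y^*)$. Then $H$ vanishes for $|y|>R:=1/(3d)$, and $\norm{H}_{L^1}\leq C$. The inversion has Jacobian $|y|^{-2n}$ and satisfies $|x^*-y^*|=|x-y|/(|x||y|)$. Therefore
\[
 |TH(x)|=|x|^{-n-2s}|Th(x^*)|\leq C\tau^{1/3},\qquad|x|\geq6R .
\]
So Lemma~\ref{lem: continuation} applies to $H$. With $\rho=|\log\tau|/(360nR)$ we obtain $\norm{H*\psi_\rho}_{L^\infty}\leq C|\log\tau|^{-\alpha}$, exactly as in \eqref{eq: low frequencies}.

Let $x\in K\setminus B(0,4d)$. Then $x^*$ lies in a fixed compact subset of the region $0<|y|<R$, in which $H(y)=|y|^{2s-n}m(y^*)$. By \eqref{eq: a priori} we have $|H(x^*)|\leq C$ and $|H(x^*-z)-H(x^*)|\leq C|z|^\alpha$ for $|z|\leq r_0$, where $r_0>0$ depends only on $K$ and $d$. It follows that $|H*\psi_\rho(x^*)-H(x^*)|$ is at most
\[
 C\int_{\R^n}|z|^\alpha|\psi_\rho(z)|\,dz+|H(x^*)|\int_{|z|>r_0}|\psi_\rho(z)|\,dz+\norm{H}_{L^1}\sup_{|z|>r_0}|\psi_\rho(z)|.
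\]
The first term equals $C\rho^{-\alpha}$. The other two are at most $C\rho^{-\alpha}$, because $|\psi_\rho(z)|\leq C\rho^{-\alpha}|z|^{-n-\alpha}$. Hence
\[
 |m(x)|=|x^*|^{n-2s}|H(x^*)|\leq C|\log\tau|^{-\alpha}.\qedhere
\]
\end{proof}

\end{document}
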